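\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{SlopeFormula}{Slope Formula}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{GPthm}{Gieseker-Petri Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\an}{\mathrm{an}}

\begin{document}
\title[Norms of tensors and Gieseker-Petri]{Norms of tensors and a short proof of the Gieseker-Petri Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jensen and Payne proved that a curve over a nonarchimedean field is Gieseker-Petri general if its skeleton is a generic chain of loops with bridges. We give a short proof of their theorem, by examining an element of the kernel of the Petri map at one vertex of the skeleton, where its norm is largest. The proof needs neither patching nor tropical Riemann-Roch, and it halves the bound in the genericity condition.
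\end{abstract}

\maketitle

\section{Introduction}

The linear series of degree $d$ and rank $r$ on a smooth projective curve $X$ of genus $g$ form a scheme $\cG^r_d(X)$, of expected dimension $g-(r+1)(g-d+r)$. Griffiths and Harris showed that a general curve meets this expectation \cite{GH80}, and Gieseker then proved the following refinement.

\begin{GPthm} \cite{Gie82}
For a general curve $X$ of genus $g$, all of the schemes $\cG^r_d(X)$ are smooth.
\end{GPthm}

\noindent A linear series $W \subset \cL(D)$ is a smooth point of the expected dimension exactly when its Petri map
\[
\mu_W : W \otimes \cL(K_X - D) \to \cL(K_X),
\]
given by multiplication, is injective \cite[\S IV.4]{ACGH}. After Gieseker, this injectivity was reproved by Eisenbud and Harris, who degenerated to curves of compact type \cite{EH83}, and by Lazarsfeld, who used K3 surfaces \cite{Laz86}. The method of Eisenbud and Harris works in every characteristic when it is run on a chain of elliptic curves \cite{Wel85, CLT12}.

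Jensen and Payne \cite{JP14} gave a tropical proof, which yields a sufficient condition for a given curve over a valued field to have injective Petri maps; see also the survey \cite[\S 9]{BJ16}. The purpose of this paper is to give a simpler proof of their criterion.

\bigskip

Let $\Gamma$ be the metric graph in Figure~\ref{Fig:Chain}, with vertices $v_1, w_1, \ldots, v_g, w_g$, ordered from left to right. The $i$th loop consists of two edges from $v_i$ to $w_i$, of lengths $\ell_i$ and $m_i$, and a bridge of arbitrary positive length joins $w_i$ to $v_{i+1}$.

\begin{figure}[H]
\begin{tikzpicture}
\draw (0,0) circle (0.55);
\draw (4.2,0) circle (0.7);
\draw (8.4,0) circle (0.55);
\draw (0.55,0)--(1.3,0);
\draw (2.5,0)--(3.5,0);
\draw (4.9,0)--(5.9,0);
\draw (7.1,0)--(7.85,0);
\node at (1.9,0) {$\cdots$};
\node at (6.5,0) {$\cdots$};
\foreach \p in {-0.55,0.55,3.5,4.9,7.85,8.95} \fill (\p,0) circle (0.55mm);
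\node at (-0.8,-0.22) {\footnotesize $v_1$};
\node at (0.82,-0.22) {\footnotesize $w_1$};
\node at (3.28,-0.22) {\footnotesize $v_i$};
\node at (5.15,-0.22) {\footnotesize $w_i$};
\node at (7.62,-0.22) {\footnotesize $v_g$};
\node at (9.22,-0.22) {\footnotesize $w_g$};
\node at (4.2,0.95) {\footnotesize $\ell_i$};
\node at (4.2,-0.95) {\footnotesize $m_i$};
\end{tikzpicture}
\caption{A chain of $g$ loops with bridges.}
\label{Fig:Chain}
\end{figure}

\noindent We assume throughout that, for every $i$,
\begin{equation} \label{Eq:Generic}
\ell_i/m_i \neq b/a \quad \text{for all positive integers $a, b$ with } a+b \leq g-1.
\end{equation}

\begin{theorem} \label{Thm:Main}
Suppose $X$ is a smooth projective curve of genus $g$, over a complete nonarchimedean field, whose minimal skeleton is isometric to $\Gamma$. Then $\mu_W$ is injective for every divisor $D$ on $X$ and every subspace $W \subset \cL(D)$.
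\end{theorem}

\noindent This contains \cite[Theorem~1.1]{JP14}, where \eqref{Eq:Generic} is imposed for all $a+b \leq 2g-2$. There is no restriction on the characteristic or the residue characteristic. Since curves with such a skeleton exist \cite[Appendix~B]{Bak08}, the Gieseker-Petri Theorem follows in the usual way; see \cite[\S 1]{JP14}.

\bigskip

The proof is a maximum principle. A tensor $t$ in the domain of the Petri map has a norm $\|t\|_x$ at each vertex $x$, which measures how small the terms of an expression $t = \sum f_j \otimes \eta_j$ can be made at $x$. Suppose $t$ is a nonzero element of the kernel, and let $x$ be the leftmost vertex where its norm is largest. We choose an expression that is optimal at the two \emph{neighbors} of $x$. Any term that is large at $x$ then has a peak there, and convexity shows that it has no zeros over a half-open loop starting at $x$. By \eqref{Eq:Generic}, the functions $f_j$ in these terms are proportional to leading order, so the large terms can be merged into one. But a single large term has nothing to cancel against.

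\begin{remark}
The proof in \cite{JP14} chooses, for each of the $g$ loops, bases of both $\cL(D)$ and $\cL(K_X-D)$ with distinct vanishing orders at a node. It patches the resulting $g$ piecewise linear functions, and shows by a two-step change of basis that no poles appear at the gluing points. The contradiction then comes from results on the divisor of a minimum of functions, the classification of reduced divisors on $\Gamma$, and the Tropical Riemann-Roch Theorem.

None of these steps is needed here. There is nothing to patch, because $\|t\|_x$ is independent of choices. We use one basis, of $\cL(D)$ alone, with no condition on vanishing orders. Since only one factor is involved, we may take it to be the one of degree at most $g-1$, which accounts for the bound in \eqref{Eq:Generic}. Nor do we follow the vanishing order of $t$ from node to node, as the proofs by limit linear series do. The outside inputs are the slope formula and the existence of orthogonal bases.
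\end{remark}

\begin{remark}
Several ingredients come from earlier work. The chain of loops and the form of condition \eqref{Eq:Generic} are from \cite{CDPR12}. The bridges, the half-open loops, and the passage to a spherically complete field are from \cite{JP14}, and the computation with edge lengths in Lemma~\ref{Lem:Constant} is essentially that of \cite[Proposition~7.4]{JP14}. Bases adapted to two components at once go back, in this subject, to \cite[Lemma~1.2]{EH83}, and reappear in \cite[Lemma~7.2]{JP14}. The norm $\|t\|_x$ is the usual tensor product norm; it is implicit in \cite{EH83}, where an element of the kernel is rescaled for each component of the special fiber. Lemma~\ref{Lem:Peak} is close in spirit to the description, in \cite[\S 3.5]{BN16}, of loci where the norm of a differential is maximal. The new steps are the choice of $x$, the use of an expression that is optimal at its neighbors, and the merging of terms.
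\end{remark}

\section{Background}

We recall the standard relations between zeros on a curve and slopes on its skeleton. References for this material are \cite{BPR13} and \cite[\S 2]{KRZB16}.

\subsection{Norms at points of the skeleton}

Let $X$ be as in Theorem~\ref{Thm:Main}. We assume $g \geq 2$, since otherwise one factor in the domain of $\mu_W$ has dimension at most one, and the theorem is clear. As in \cite{JP14}, skeletons are formed over a complete algebraically closed field. Enlarging this field affects neither the skeleton nor the injectivity of $\mu_W$. We therefore assume that the ground field $K$ is algebraically closed and spherically complete, with $|K^*| = \RR_{>0}$.

Identify $\Gamma$ with the skeleton of $X^\an$. Each $x \in \Gamma$ is a point of type 2, and gives an absolute value $|\ |_x$ on $K(X)$ extending that of $K$. The vertices of $\Gamma$ determine a semistable model of $X$, and the dualizing sheaf of this model gives a norm on rational differentials: if $\omega_0$ generates this sheaf near the reduction of $x$, then $|h\omega_0|_x = |h|_x$ for $h \in K(X)$. This norm is ultrametric, and satisfies $|h\omega|_x = |h|_x |\omega|_x$.

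\subsection{The slope formula}

We say that a point of $X(K)$ lies \emph{over} its image under the retraction $X^\an \to \Gamma$. For a nonzero rational function or differential $s$, let $n_x(s)$ be the number of zeros minus the number of poles of $s$ over $x$, counted with multiplicity. Write $\deg(x)$ for the valence of $x$ in $\Gamma$, and $\Delta_x F$ for the sum of the outgoing slopes at $x$ of a piecewise linear function $F$ on $\Gamma$.

\begin{SlopeFormula}
Let $h$ be a nonzero rational function and $\omega$ a nonzero rational differential on $X$. Then $\log|h|$ and $\log|\omega|$ are continuous and piecewise linear on $\Gamma$, with integer slopes, and for every $x \in \Gamma$ we have
\begin{align}
n_x(h) &= \Delta_x \log|h|, \label{Eq:Functions} \\
n_x(\omega) &= \Delta_x \log|\omega| + \deg(x) - 2. \label{Eq:Forms}
\end{align}
Moreover, if $h$ has no zeros or poles over $x$, and $|h|$ is constant on a neighborhood of $x$ in $\Gamma$, then
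\begin{equation} \label{Eq:Reduction}
|h - c|_x < |h|_x \quad \text{for some } c \in K.
\end{equation}
\end{SlopeFormula}

\noindent These statements are forms of Thuillier's Poincar\'e-Lelong formula. For \eqref{Eq:Functions}, see \cite[Theorem~5.15]{BPR13}. Equation \eqref{Eq:Forms} is \cite[Theorem~2.6]{KRZB16} for the dualizing sheaf. Indeed, $\Gamma$ has first Betti number $g$, so the component of the special fiber corresponding to a vertex $x$ is rational, and the dualizing sheaf has degree $\deg(x)-2$ on it.

For \eqref{Eq:Reduction}, scale $h$ so that $|h|_x = 1$. The components of $X^\an \smallsetminus \Gamma$ attached at $x$ are open discs on which $h$ is invertible, so $|h|$ is constant on them. Thus $-\log|h|$ has slope zero in every direction at $x$ in $X^\an$. By \cite[Theorem~5.15(3)]{BPR13}, these slopes are the orders of the reduction of $h$ at the points of the smooth projective residue curve at $x$. The reduction is therefore constant, and we take $c$ to be a lift of it.

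\section{Norms of tensors}

Fix a divisor $D$ on $X$. We identify $\cL(K_X - D)$ with the space $\Omega(-D)$ of rational differentials $\eta$ such that $\ddiv(\eta) \geq D$. The Petri map of the complete linear series becomes
\[
\mu : \cL(D) \otimes \Omega(-D) \to H^0(X, \Omega^1_X), \qquad f \otimes \eta \mapsto f\eta.
\]

\subsection{Orthogonal bases}

A basis $f_0, \ldots, f_r$ of $\cL(D)$ is \emph{orthogonal} at $x \in \Gamma$ if
\[
\Big| \sum_j c_j f_j \Big|_x = \max_j |c_j f_j|_x
\]
for all $c_j \in K$, and \emph{orthonormal} if in addition $|f_j|_x = 1$ for all $j$. The next lemma is a classical fact about pairs of norms; see \cite{GI63} and \cite[Proposition~1.14]{BE21}.

\begin{lemma} \label{Lem:TwoNorms}
For any $y, z \in \Gamma$, some basis of $\cL(D)$ is orthogonal at both $y$ and $z$.
\end{lemma}

\begin{proof}
A finite-dimensional normed space over a spherically complete field has an orthogonal basis \cite[Lemma~1.12]{BE21}. After scaling, we get one basis orthonormal at $y$ and another orthonormal at $z$. A basis remains orthonormal if we permute it, or add $c$ times one element to another, with $|c| \leq 1$. Such moves on the two bases act on the transition matrix by row and column operations. Use an entry of largest absolute value to clear its row and column, and repeat on the remaining rows and columns. The matrix becomes diagonal, so the two bases then agree up to scalars.
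\end{proof}

\subsection{Optimal expressions}

An \emph{expression} for $t \in \cL(D) \otimes \Omega(-D)$ is any way of writing it as a finite sum $\sum_j f_j \otimes \eta_j$, with $f_j \in \cL(D)$ and $\eta_j \in \Omega(-D)$. Each product $f_j\eta_j$ is then a regular differential.

\begin{definition}
The \emph{norm} of $t$ at $x \in \Gamma$ is
\[
\|t\|_x = \inf \Big\{ \max_j |f_j \eta_j|_x \ : \ t = \sum_j f_j \otimes \eta_j \Big\}.
\]
An expression that attains the infimum is \emph{optimal} at $x$.
\end{definition}

\begin{proposition} \label{Prop:Optimal}
For any $y, z \in \Gamma$, every nonzero tensor $t$ has an expression that is optimal at both $y$ and $z$. In particular, $\|t\|_y > 0$.
\end{proposition}

\begin{proof}
Write $t = \sum_j f_j \otimes \eta_j$, where the $f_j$ form a basis as in Lemma~\ref{Lem:TwoNorms}. If $\sum_k f'_k \otimes \eta'_k$ is another expression for $t$, and $f'_k = \sum_j c_{jk} f_j$, then $\eta_j = \sum_k c_{jk} \eta'_k$. By the ultrametric inequality and orthogonality,
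\[
|f_j \eta_j|_y \leq \max_k |c_{jk} f_j|_y \, |\eta'_k|_y \leq \max_k |f'_k \eta'_k|_y
\]
for every $j$, and likewise at $z$. The norm is positive because some $\eta_j$ is nonzero.
\end{proof}

\section{Differentials and functions on the chain of loops}

For a vertex $x$ of $\Gamma$, let $x^-$ and $x^+$ be its left and right neighbors in the list $v_1, w_1, \ldots, v_g, w_g$. Conditions involving $x^-$ are to be omitted when $x = v_1$, and those involving $x^+$ when $x = w_g$. Following \cite{JP14}, we write $\gamma_i$ for the $i$th loop with the point $w_i$ removed.

\subsection{Peaks of differentials}

The norm of a regular differential can peak at a vertex in only one way.

\begin{lemma} \label{Lem:Peak}
Let $\omega$ be a nonzero regular differential, and let $x$ be a vertex such that
\[
|\omega|_{x^-} < |\omega|_x \quad \text{and} \quad |\omega|_{x^+} \leq |\omega|_x.
\]
Then $x = v_i$ for some $i$, the norm $|\omega|$ is constant on the $i$th loop, and $\omega$ has no zeros over $\gamma_i$.
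\end{lemma}

\begin{proof}
Since $\omega$ has no poles, \eqref{Eq:Forms} shows that $F = \log|\omega|$ is convex on each edge. Its outgoing slopes at $x$ are integers, so they are at most $-1$ on edges going left, and at most $0$ on edges going right. Suppose $p$ edges go left and $q$ go right, and let $\sigma \leq 0$ be the sum of the slopes going right. By \eqref{Eq:Forms},
\[
0 \leq n_x(\omega) \leq (-p + \sigma) + (p + q - 2) = \sigma + q - 2.
\]
Since $q \leq 2$, this forces $q = 2$ and $\sigma = n_x(\omega) = 0$. Thus $x = v_i$ for some $i$, and $F$ leaves $v_i$ with slope zero along both edges of the $i$th loop. It is convex and $F(w_i) \leq F(v_i)$, so it is constant on both edges. By \eqref{Eq:Forms} again, $\omega$ has no zeros over their interiors.
\end{proof}

\subsection{Functions without zeros or poles over a loop}

The next lemma is the only place where the edge lengths matter.

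\begin{lemma} \label{Lem:Constant}
Let $h$ be a nonzero rational function of degree at most $g-1$, with no zeros or poles over $\gamma_i$. Then $|h - c|_{v_i} < |h|_{v_i}$ for some $c \in K$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Functions}, $\log|h|$ is linear on the two edges from $v_i$ to $w_i$. Its slopes along them are integers $a$ and $b$ with $a\ell_i = b m_i$. Sum \eqref{Eq:Functions} over $v_i$ and all points to its left. All other slopes cancel, so $a+b$ is the number of zeros minus the number of poles of $h$ over this part of $\Gamma$. Since $a$ and $b$ have the same sign,
\[
|a| + |b| = |a+b| \leq g-1,
\]
and \eqref{Eq:Generic} gives $a = b = 0$. There is at most one other edge at $v_i$, the bridge, and the outgoing slope along it also vanishes, because $n_{v_i}(h) = 0$. Hence $|h|$ is constant near $v_i$, and \eqref{Eq:Reduction} applies.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}

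It is enough to treat $W = \cL(D)$. Exchanging $D$ with $K_X - D$ only swaps the two factors, so we may assume that $\deg D \leq g-1$.

Suppose $t$ is a nonzero element of the kernel of $\mu$. Let $M > 0$ be the maximum of its norms at the vertices of $\Gamma$, and let $x$ be the leftmost vertex with $\|t\|_x = M$. By Proposition~\ref{Prop:Optimal}, there is an expression $t = \sum_j f_j \otimes \eta_j$ that is optimal at the neighbors of $x$. Thus
\begin{equation} \label{Eq:Neighbors}
|f_j \eta_j|_{x^-} < M \quad \text{and} \quad |f_j \eta_j|_{x^+} \leq M \qquad \text{for all } j.
\end{equation}
Call an index $j$ \emph{large} if $|f_j \eta_j|_x \geq M$. Since $\|t\|_x = M$, some index is large, and we number the terms so that $0$ is large.

Let $j$ be large. By \eqref{Eq:Neighbors}, Lemma~\ref{Lem:Peak} applies to $f_j \eta_j$. It shows that $x = v_i$ for some $i$, that $f_j\eta_j$ has no zeros over $\gamma_i$, and that $|f_j\eta_j|_x = |f_j\eta_j|_{x^+}$. In particular, $|f_j\eta_j|_x = M$. Now $\ddiv(f_j\eta_j)$ is the sum of the effective divisors
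\[
D_j = \ddiv(f_j) + D \quad \text{and} \quad \ddiv(\eta_j) - D,
\]
so $D_j$ has no points over $\gamma_i$. The same holds for $D_0$. Since $\ddiv(f_j/f_0) = D_j - D_0$ and $\deg D \leq g-1$, Lemma~\ref{Lem:Constant} applies to $f_j/f_0$. It gives $c_j \in K$ with $|f_j - c_j f_0|_x < |f_j|_x$, and hence
\begin{equation} \label{Eq:Small}
|(f_j - c_j f_0)\, \eta_j|_x < M.
\end{equation}
If $j$ is not large, then \eqref{Eq:Small} holds with $c_j = 0$.

Set $\eta = \sum_j c_j \eta_j$, and rewrite $t$ as
\[
t = f_0 \otimes \eta + \sum_j (f_j - c_j f_0) \otimes \eta_j.
\]
Since $\mu(t) = 0$, we have $f_0 \eta = -\sum_j (f_j - c_j f_0)\,\eta_j$, so \eqref{Eq:Small} gives $|f_0 \eta|_x < M$ as well. Every term in this expression for $t$ therefore has norm less than $M$ at $x$. This contradicts $\|t\|_x = M$, and proves the theorem. \qed

\end{document}
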